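\documentclass[10pt]{amsart}
\usepackage[a4paper,left=2.5cm,right=2.5cm,bottom=3cm]{geometry}
\usepackage{amsmath,amssymb,amsthm,mathrsfs,dsfont,enumitem}
\usepackage[colorlinks=true]{hyperref}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{question}{Question}
\newcommand{\C}{\mathbb C}
\newcommand{\EE}{\mathcal E}
\newcommand{\FF}{\mathcal F}
\newcommand{\UU}{\mathcal U}
\newcommand{\MM}{\mathcal M}
\newcommand{\RR}{\mathcal R}
\newcommand{\DD}{\mathcal D}
\newcommand{\XX}{\mathcal X}
\newcommand{\TT}{\mathcal T}
\newcommand{\KK}{\mathcal K}
\newcommand{\En}{\mathrm E}
\newcommand{\PU}{\mathrm{PU}}
\newcommand{\dd}{\mathrm d}
\newcommand{\one}{\mathds 1}
\newcommand{\wt}{\widetilde}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\End}{End}
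\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\rank}{rank}
\DeclareMathOperator{\NAH}{NAH}
\DeclareMathOperator{\Area}{Area}
\DeclareMathOperator{\Tol}{Tol}

\title[Global rigidity and least area for non-maximal representations]{Global rigidity and least area for non-maximal $\PU_{2,n+1}$-representations via a Lipschitz retraction}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Li and Zhang used $4$-cyclic Higgs bundles to construct, at each non-maximal Toledo value, an immersed locus of quasi-isometric surface group representations into $\PU_{2,n+1}$. We prove that these immersions are proper embeddings into the irreducible part of the character variety. We also identify their inverse: the Riemann surface carrying the Higgs bundle is the unique minimum of the energy function on Teichm\"uller space. The non-maximal representations coming from such Higgs bundles are characterized as the equality case of a sharp inequality between two area invariants. Properness and global rigidity are proved for $\PU_{p,q}$ in every signature. The main tool is an equivariant left inverse of the minimal map which is $1$-Lipschitz for the Kobayashi metric.
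\end{abstract}
\maketitle
\tableofcontents

\section{Introduction}

A maximal representation into a Hermitian group of rank two preserves a unique minimal surface in the symmetric space \cite{CTT19}. It therefore determines a Riemann surface and a Higgs bundle on it. Li and Zhang \cite{LZ26b} recently found families of cyclic Higgs bundles whose holonomies in $\PU_{2,n+1}$ are quasi-isometric embeddings with arbitrary non-maximal Toledo invariant. They proved that these families are immersed in the character variety. An immersion may have self-intersections and may accumulate on itself, so it is natural to ask whether the holonomy still determines the Riemann surface, and how to recognize the representations that occur.

In this paper we answer both questions. The immersions are proper embeddings, the cyclic minimal surface is the unique surface of least area, and the representations are singled out by an equality between areas.

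\subsection{Embedded loci of non-maximal representations}
Fix a closed oriented surface $S$ of genus $g\geqslant2$, with fundamental group $\Gamma$ and Teichm\"uller space $\TT(S)$. For $p,q\geqslant1$, put
\[
G=\PU_{p,q},\qquad r=\min\{p,q\},\qquad \mathfrak X=\Hom^{\mathrm{red}}(\Gamma,G)/G,
\]
and let $\mathfrak X^{\mathrm{irr}}\subset\mathfrak X$ be the open set of irreducible classes. A \emph{$4$-cyclic Higgs bundle} on $X\in\TT(S)$ will always be one of the form
\begin{equation}\label{eq:cyclic}
\EE_0\xrightarrow{\ \one\ }\EE_1\xrightarrow{\ \alpha\ }\EE_2\xrightarrow{\ \beta\ }\EE_3\xrightarrow{\ \gamma\ }\EE_0,
\qquad (\rank\EE_j)_{j=0}^3=(1,1,q-1,p-1).
\end{equation}
The arrows are twisted by $\KK_X$, and $\one$ is an isomorphism. We consider these bundles up to graded isomorphism and tensor product with a line bundle. Let $\MM\to\TT(S)$ be the joint moduli space of the polystable ones, let $\NAH\colon\MM\to\mathfrak X$ be the nonabelian Hodge map, and put $\RR=\NAH(\MM)$.

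For $n\geqslant1$, the cases $(p,q)=(2,n+1)$ and $(p,q)=(n+1,2)$ are the types $\tau=\mathrm I$ and $\tau=\mathrm{II}$ of \cite{LZ26b}. Both have holonomy in $\PU_{2,n+1}$. The degrees $d_j=\deg\EE_j$, taken modulo twisting, determine the Toledo invariant. When $|\Tol|<4(g-1)$, the corresponding open and closed subset of $\MM$ is denoted by $\MM^\star_{[d_j],\tau}$, its stable part by $\MM^{\mathrm s,\star}_{[d_j],\tau}$, and its image by $\RR_{[d_j],\tau}$.

By \cite[Theorem 1.6 and Section 6.3]{LZ26b}, the stable part is a smooth manifold, and $\NAH$ immerses it into $\mathfrak X^{\mathrm{irr}}$. The main theorem of that paper \cite[Theorem 1.1]{LZ26b} provides one such immersion $\iota_t\colon M_t\to\mathfrak X$ for each non-maximal Toledo value $t$, of real codimension
\begin{equation}\label{eq:codim}
10(g-1)\quad\text{if }(n+3)t\in4\mathbb Z,\qquad 10(g-1)+2(n-1)\quad\text{otherwise}.
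\end{equation}
We strengthen it as follows. For a reductive representation $\rho$, let $\En_\rho(Y)$ be the energy of a $\rho$-equivariant harmonic map on $Y\in\TT(S)$.

\begin{theorem}\label{thm:main}
Let $G=\PU_{2,n+1}$. For each type $\tau$ and all non-maximal degree data $[d_j]$, the following hold.
\begin{enumerate}
\item The set $\RR_{[d_j],\tau}$ is closed in $\mathfrak X$, and $\NAH\colon\MM^\star_{[d_j],\tau}\to\RR_{[d_j],\tau}$ is a homeomorphism. For fixed $\tau$, these sets are pairwise disjoint.
\item The map $\NAH\colon\MM^{\mathrm s,\star}_{[d_j],\tau}\to\mathfrak X^{\mathrm{irr}}$ is a proper smooth embedding. Its image is closed in $\mathfrak X$ if $\sum_jd_j$ is prime to $n+3$.
\item If $[\rho]=\NAH(X,\EE,\Phi)\in\RR_{[d_j],\tau}$, then $X$ is the unique minimum of $\En_\rho$ on $\TT(S)$.
\end{enumerate}
In particular, for every non-maximal Toledo value $t$, the map $\iota_t$ is a diffeomorphism onto a closed submanifold of $\mathfrak X^{\mathrm{irr}}$ of codimension \eqref{eq:codim}. Every representation in the closure of this submanifold in $\mathfrak X$ is a quasi-isometric embedding.
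\end{theorem}

The existence and dimension of $M_t$ and the immersion property are taken from \cite{LZ26b}. The immersion property goes back to Labourie's infinitesimal rigidity of cyclic surfaces \cite{Lab17}, as extended in \cite{CTW25,LZ26a}. For Hitchin representations in rank two, Labourie derives global rigidity from it, using that the cyclic locus has the dimension of the character variety. That argument is not available in positive codimension.

Our proof of injectivity and properness works in every signature. Call a bundle \eqref{eq:cyclic} \emph{exceptional} if it has a graded Higgs direct summand of ranks $(1,1,1,1)$ on which $\beta$ is an isomorphism. An exceptional bundle is maximal if $r=2$ or if it is stable.

\begin{theorem}\label{thm:all}
Let $p,q\geqslant1$ be arbitrary.
\begin{enumerate}
\item The map $\NAH\colon\MM\to\mathfrak X$ is proper and closed.
\item Two points of $\MM$ with the same image lie over the same point of $\TT(S)$ and have isomorphic underlying $G$-Higgs bundles. They are equal unless both are exceptional.
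\item The resulting map $\RR\to\TT(S)$ is continuous and equivariant under the mapping class group, which therefore acts properly discontinuously on $\RR$.
\end{enumerate}
\end{theorem}

Through the correspondence of \cite[Theorem 1.2]{LZ26b}, part (2) is a uniqueness theorem for equivariant $\partial$-alternating surfaces in complex pseudo-hyperbolic spaces. Its real counterpart is the uniqueness of equivariant maximal surfaces in $\mathbb H^{2,n}$, proved by Collier, Tholozan and Toulisse \cite{CTT19} by a different method.

\subsection{A Lipschitz retraction}
We realize the symmetric space $\XX$ of $G$ as the space of negative $q$-planes $N\subset\C^{p,q}$, so that $T_N\XX=\Hom(N,N^\perp)$. Throughout the paper, $|\cdot|$ is the Hilbert--Schmidt norm and $\|\cdot\|$ is the \emph{operator} norm. They define the Riemannian distance $d_\XX$ and the Kobayashi distance $d_\infty$, respectively. Given $Y\in\TT(S)$ and a smooth $\rho$-equivariant map $f\colon\wt Y\to\XX$, write $\dd f=P\,\dd w+Q\,\dd\bar w$ in a holomorphic coordinate $w$ with Euclidean area element $\dd A_w$. Set
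\begin{equation}\label{eq:energies}
\begin{gathered}
\En(Y,f)=\int_S\bigl(|P|^2+|Q|^2\bigr)\,\dd A_w,\qquad
\En_\infty(Y,f)=\int_S\|P\|^2\,\dd A_w,\\
T(\rho)=\int_S\bigl(|P|^2-|Q|^2\bigr)\,\dd A_w.
\end{gathered}
\end{equation}
The first integral is the usual energy. The last one is the integral of the pulled-back K\"ahler form. It depends only on $\rho$, and $|T(\rho)|=\frac\pi2|\Tol(\rho)|$.

A point of $\MM$ has an equivariant minimal map $h\colon\wt X\to\XX$, and its harmonic metric defines a conformal metric $g_0=|\one|^2$ on $X$. Let $g_X$ be the conformal metric of curvature $-1$ and $\ell_X$ its marked length spectrum. For $\eta\in\Gamma$, let $L_\rho(\eta)$ be the logarithm of the spectral radius of a lift of $\rho(\eta)$ to $\mathrm U_{p,q}$.

\begin{theorem}\label{thm:retraction}
Let $p,q\geqslant 1$, and let $(X,\EE,\Phi)\in\MM$ have holonomy $\rho$.
\begin{enumerate}
\item There is a smooth equivariant $1$-Lipschitz map $\Pi\colon(\XX,d_\infty)\to(\wt X,d_{g_0})$ with $\Pi\circ h=\mathrm{id}$. For all $x,y\in\wt X$,
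\[
\tfrac12d_{g_X}(x,y)\leqslant d_{g_0}(x,y)\leqslant d_\infty(h(x),h(y))\leqslant d_\XX(h(x),h(y))\leqslant\sqrt{r+2}\;d_{g_0}(x,y).
\]
In particular, $\rho$ is a quasi-isometric embedding.
\item If $\alpha=\gamma=0$, then $L_\rho=\frac12\ell_X$. Otherwise $L_\rho\geqslant\frac{1+\varepsilon}2\ell_X$ for some $\varepsilon>0$.
\item For every $Y\in\TT(S)$ and every smooth $\rho$-equivariant map $f\colon\wt Y\to\XX$,
\[
\En_\infty(Y,f)\geqslant\En_\infty(X,h)=\Area(g_0),
\]
and equality implies $Y=X$ in $\TT(S)$.
\end{enumerate}
\end{theorem}

Part (3) is the source of all our rigidity statements. When $r=2$, the fibers of $\Pi$ are those constructed in \cite[Section 4]{LZ26b}; related fibrations appear in \cite{CTT19,Dav25}. The bi-Lipschitz constants in \cite{LZ26b} depend on the Higgs bundle, whereas those in part (1) depend only on $r$.

Length spectrum domination was proved for maximal representations into $\mathrm{SO}^0_{2,n+1}$ in \cite{CTT19}. Bronstein, Davalo and Li \cite{BDL26} study the restricted minimal Slodowy slices, which contain the bundles \eqref{eq:cyclic} of degree zero with $\beta=0$. For these slices they prove the Anosov property, the analogues of the lower bounds in (1) and (2), and that the holonomy map has closed image and is an immersion at stable points.

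\subsection{Least area and a characterization of the loci}
In rank two we can pass from $\En_\infty$ to the Riemannian area. By a \emph{minimal map} we mean a weakly conformal harmonic map.

\begin{theorem}\label{thm:area}
Let $(X,\EE,\Phi)\in\MM$ have holonomy $\rho$, and suppose that $r\leqslant2$ or $\beta=0$.
\begin{enumerate}
\item The function $\En_\rho$ attains its minimum at $X$ and nowhere else.
\item Every smooth $\rho$-equivariant map $f$ satisfies $\Area(f)\geqslant\Area(h)$. A minimal map of the same area as $h$ agrees with $h$ up to reparametrization and the action of the centralizer of $\rho$.
\item If $r=1$, then every $\rho$-equivariant minimal map agrees with $h$ in this sense.
\end{enumerate}
\end{theorem}

Maximal representations are defined by equality in the Milnor--Wood inequality. The representations of Li and Zhang have a description of the same kind. Let $\Area(\rho)$ and $\Area_\infty(\rho)$ be the infima of $\En(Y,f)$ and $\En_\infty(Y,f)$ over all pairs $(Y,f)$.

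\begin{theorem}\label{thm:char}
Let $r=2$, and let $\rho$ be a reductive non-maximal representation such that $\En_\rho$ attains its minimum. Then
\[
\Area(\rho)\geqslant4\Area_\infty(\rho)+T(\rho)-4\pi(g-1),
\]
with equality if and only if $[\rho]\in\RR$.
\end{theorem}

The minimum is attained for every quasi-isometric embedding, because such a representation is well displacing and its energy function is proper \cite{Lab08}. Exchanging $p$ and $q$ conjugates the complex structure of $\XX$. Thus the theorem gives two inequalities for $\PU_{2,n+1}$, whose equality cases are the types $\mathrm I$ and $\mathrm{II}$.

Two questions are left open. Equivariant minimal surfaces need not be unique for quasi-Fuchsian representations \cite{HW15}, or for Hitchin representations in rank at least three \cite{SS22}. In rank two, Theorem~\ref{thm:area} does not exclude further minimal surfaces of larger area.

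\begin{question}
\begin{enumerate}
\item If $r=2$ and $[\rho]\in\RR$, is $X$ the only critical point of $\En_\rho$?
\item Does $h$ still have least area when $r\geqslant3$ and $\beta\neq0$?
\end{enumerate}
\end{question}

\subsection*{Organization}
Section~\ref{sec:harmonic} fixes the conventions and proves pointwise estimates in every signature. Section~\ref{sec:retraction} constructs $\Pi$ and proves Theorem~\ref{thm:retraction}. Section~\ref{sec:area} establishes an integral inequality for arbitrary minimal maps in rank at most two and deduces Theorems~\ref{thm:area} and~\ref{thm:char}. Section~\ref{sec:moduli} proves Theorems~\ref{thm:all} and~\ref{thm:main}.

\section{\texorpdfstring{$4$}{4}-cyclic harmonic bundles}\label{sec:harmonic}

\subsection{Harmonic maps into the symmetric space}
Let $\langle\cdot,\cdot\rangle$ be the Hermitian form of $\C^{p,q}$, linear in the first variable. Changing its sign on $N\in\XX$ gives a positive definite form $(\cdot,\cdot)$, which we use for norms and adjoints at $N$. The Cartan decomposition gives the standard formula
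\begin{equation}\label{eq:kob}
d_\infty(N,kN)=\log\|k\|,\qquad k\in\mathrm U_{p,q}.
\end{equation}

We represent points of $\TT(S)$ by complex structures on $S$ compatible with the orientation. Let $f\colon\wt Y\to\XX$ be $\rho$-equivariant. We also write $f$ for the corresponding subbundle of $\wt Y\times\C^{p,q}$. The trivial connection decomposes as
\[
\dd=\nabla+\Phi+\Phi^*,\qquad\Phi=\phi\,\dd w,\qquad\phi=P+Q^*,
\]
where $\nabla$ is unitary and preserves $f$ and $f^\perp$. The map $f$ is harmonic if and only if $\nabla_{\bar w}\phi=0$, and it is weakly conformal if and only if $\tr(P^*Q)=0$. Hitchin's equation says that the curvature of $\nabla$ is
\begin{equation}\label{eq:hitchin}
R\,\dd w\wedge\dd\bar w,\qquad R=\phi^*\phi-\phi\phi^*.
\end{equation}

We use the theorem of Donaldson and Corlette \cite{Don87,Cor88} in the following form. An equivariant harmonic map on $Y$ exists if and only if $\rho$ is reductive. It minimizes $\En(Y,\cdot)$, it is unique up to the centralizer of $\rho$ in $G$, and it is unique if $\rho$ is irreducible.

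For any smooth equivariant $f$ we have $\En(Y,f)\geqslant\Area(f)$, with equality exactly when $f$ is weakly conformal. Using the conformal class of the pulled-back metric plus a small multiple of a fixed metric, one obtains
\begin{equation}\label{eq:areainf}
\Area(f)=\inf_Y\En(Y,f),
\end{equation}
the infimum being over all complex structures on $S$. In particular, the harmonic map at a minimum of $\En_\rho$ is a minimal map.

\subsection{Cyclic splittings}
A polystable bundle \eqref{eq:cyclic} has a harmonic metric for which the $\EE_j$ are orthogonal. Trivializing the associated projectively flat connection on $\wt X$ leads to the following description; see \cite[Sections 2.1, 3.3 and 5.6]{LZ26b}.

\begin{definition}\label{def:splitting}
A \emph{cyclic splitting} of a $\rho$-equivariant harmonic map $h\colon\wt X\to\XX$ is a pair of equivariant, orthogonal, $\nabla$-parallel decompositions
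\[
h=\EE_0\oplus\EE_2,\qquad h^\perp=\EE_1\oplus\EE_3,
\]
such that $\EE_0$ and $\EE_1$ are lines, $\phi(\EE_j)\subset\EE_{j+1}$ for $j\in\mathbb Z/4\mathbb Z$, and $\phi|_{\EE_0}$ is nowhere zero.
\end{definition}

The points of $\MM$ are the tuples $(X,\rho,h,(\EE_j))$ modulo $G\times\mathrm{Diff}_0(S)$. In these terms, the usual gauge-theoretic topology of $\MM$ is induced by pointwise convergence of $\rho$ and smooth convergence of the other data on compact sets. On the stable loci it is the topology underlying the manifold structure; see \cite{CTW25}. The map $\NAH$ records $[\rho]$ and is continuous.

For a cyclic splitting we have $\phi^*(\EE_{j+1})\subset\EE_j$. The blocks of $P$ are $\one$ and $\beta$, and those of $Q$ are $\gamma^*$ and $\alpha^*$. Hence $h$ is a minimal map.

\subsection{Estimates from the Hitchin equation}
The operator norm is not smooth, so we use support functions, following Ahlfors \cite{Ahl38}. A \emph{lower support function} for $u$ at a point $y$ is a $C^2$ function $\psi$ defined near $y$ with $\psi\leqslant u$ and $\psi(y)=u(y)$.

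\begin{lemma}\label{lem:support}
Let $f$ be harmonic, and let $\FF_1,\FF_2$ be $\nabla$-parallel subbundles with $\phi(\FF_1)\subset\FF_2$ and $\phi^*(\FF_2)\subset\FF_1$. Put $B=\phi|_{\FF_1}$. Suppose that $B(y)\neq0$, and let $s\in\FF_1$ and $t\in\FF_2$ be unit vectors at $y$ with $Bs=\|B\|t$. Then $\log\|B\|^2$ has a lower support function $\psi$ at $y$ such that
\[
\psi_{w\bar w}(y)=2\|B\|^2-|\phi^*s|^2-|\phi t|^2.
\]
If $\FF_1$ and $\FF_2$ are lines, one can take $\psi=\log\|B\|^2$.
\end{lemma}

\begin{proof}
Extend $s$ to a local holomorphic section of $\FF_1$, and $(\cdot,t)$ to a local holomorphic section $l$ of $\FF_2^\vee$, both with vanishing covariant derivative at $y$. Then
\[
\psi=\log|l(Bs)|^2-\log|s|^2-\log|l|^2
\]
is a lower support function, and it equals $\log\|B\|^2$ in the case of lines. The first term is harmonic near $y$. The other two give $\psi_{w\bar w}(y)=(Rs,s)-(Rt,t)$. Since $|\phi s|=|\phi^*t|=\|B\|$ at $y$, the formula follows from \eqref{eq:hitchin}.
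\end{proof}

Now fix a point of $\MM$. Write $g_0=\lambda|\dd z|^2$, where $\lambda=|\phi|_{\EE_0}|^2$, and put $\Delta=\lambda^{-1}\partial_z\partial_{\bar z}$. We measure $\alpha,\beta,\gamma$ with respect to $g_0$, so that for instance $\|\beta\|^2=\|\phi|_{\EE_2}\|^2/\lambda$. Set
\[
\delta=|\alpha|^2+|\gamma|^2.
\]
For $r=2$, parts (i)--(iii) of the next lemma are in \cite[Section 2.2]{LZ26b}.

\begin{lemma}\label{lem:estimates}
In every signature:
\begin{enumerate}[label=(\roman*)]
\item the curvature of $g_0$ is $2\delta-4$;
\item $\|\beta\|\leqslant1$, and hence $\|P\|^2=\lambda$;
\item $\delta\leqslant2$;
\item $g_0=\frac14g_X$ if $\alpha=\gamma=0$, and $g_0>\frac14g_X$ everywhere otherwise.
\end{enumerate}
\end{lemma}

\begin{proof}
Lemma~\ref{lem:support} for $(\EE_0,\EE_1)$ gives $\Delta\log\lambda=2-\delta$. This is (i), since the curvature is $-2\Delta\log\lambda$.

Next apply the lemma to $(\EE_2,\EE_3)$, where $|\phi^*s|^2+|\phi t|^2\leqslant\lambda\delta$. At each point where $\beta\neq0$ we obtain, in the sense of lower support functions,
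\begin{equation}\label{eq:beta}
\Delta\log\|\beta\|^2\geqslant2\|\beta\|^2-\delta-(2-\delta)=2\|\beta\|^2-2.
\end{equation}
Evaluating at a maximum of $\|\beta\|$ on $S$ proves (ii).

For (iii), consider the holomorphic section $\varsigma=\alpha+\gamma$ of $\End(\EE)\otimes\KK_X$, which has $|\varsigma|^2=\delta$. By \eqref{eq:hitchin}, its Bochner inequality reads
\[
\Delta\log\delta\geqslant\frac{|[\varsigma,\Phi^*]|^2-|[\varsigma,\Phi]|^2}{\delta}-\Delta\log\lambda
\]
where $\delta>0$. Since $\alpha$ and $\gamma$ have rank at most one, $|[\varsigma,\Phi^*]|^2=2|\alpha|^4+2|\gamma|^4\geqslant\delta^2$. By (ii), $|[\varsigma,\Phi]|^2=\delta+|\beta\alpha|^2+|\gamma\beta|^2\leqslant2\delta$. Thus $\Delta\log\delta\geqslant2\delta-4$, and (iii) follows at a maximum of $\delta$.

Finally write $g_0=\frac14e^\chi g_X$. Then $\Delta\chi=2-\delta-2e^{-\chi}$. At a minimum of $\chi$ this gives $\chi\geqslant0$, and therefore $\Delta\chi\leqslant2\chi$ everywhere. By the strong maximum principle, either $\chi>0$ everywhere, or $\chi\equiv0$ and then $\delta\equiv0$. Conversely, if $\delta\equiv0$, evaluation at a maximum gives $\chi\leqslant0$.
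\end{proof}

By (i) and Gauss--Bonnet, the integral of $2-\delta$ for $g_0$ is $2\pi(g-1)$. In view of (ii), the map $h$ therefore satisfies
\begin{equation}\label{eq:GB}
\En_\infty(X,h)=\Area(g_0),\qquad\int_S\bigl(2\|P\|^2-|Q|^2\bigr)\,\dd A_z=2\pi(g-1).
\end{equation}

\section{The Lipschitz retraction}\label{sec:retraction}

Throughout this section we fix a point $(X,\rho,h,(\EE_j))$ of $\MM$, in arbitrary signature.

\subsection{A family of complex hypersurfaces}
Given $x\in\wt X$, each $N\in\XX$ is the graph of a unique linear map $A\colon h(x)\to h(x)^\perp$ with $\|A\|<1$, and every such map occurs. Moreover, $N^\perp$ is the graph of $A^*$. Write
\[
A=\begin{pmatrix}a&c\\ b&D\end{pmatrix}\colon\EE_0\oplus\EE_2\longrightarrow\EE_1\oplus\EE_3,
\qquad
\DD=\{(x,N)\in\wt X\times\XX\mid a=0\}.
\]
The condition $a=0$ says that $N$ meets $(\EE_0\oplus\EE_3)_x$ nontrivially. For $r=2$ it is the incidence condition of \cite[Section 4]{LZ26b}.

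The set $\DD$ is closed and $\Gamma$-invariant. It is a smooth fiber bundle over $\wt X$ whose fiber is an open convex subset of a complex hyperplane of matrices. Hence $\DD$ is a connected submanifold with the same dimension as $\XX$. The next lemma describes its tangent spaces. The point is that $\alpha$ and $\gamma$ do not enter.

\begin{lemma}\label{lem:tangent}
Let $(x,N)\in\DD$. There are a complex linear isometry $(T_x\wt X,g_0)\cong\C$, numbers $\mu\in\C$ and $\kappa>0$, and a complex linear form $\nu$ on $T_N\XX$, with
\[
\kappa\leqslant1-|\mu|\qquad\text{and}\qquad|\nu(M)|\leqslant\|M\|\quad\text{for all }M\in T_N\XX,
\]
such that every $(v,M)\in T_{(x,N)}\DD$ satisfies
\begin{equation}\label{eq:tangent}
v-\mu\bar v=\kappa\,\nu(M).
\end{equation}
In particular, $|v|\leqslant\|M\|$.
\end{lemma}

\begin{proof}
Choose local unit sections $e_0$ of $\EE_0$ and $e_1$ of $\EE_1$. Identify $T_x\wt X$ with $\C$ by the rule $\Phi(v)e_0=ve_1$. Then $\Phi(v)|_{\EE_2}=v\beta_x$ for a linear map $\beta_x$, and $\|\beta_x\|\leqslant1$ by Lemma~\ref{lem:estimates}. Since $a=0$ on $\DD$, at all points of $\DD$ near $(x,N)$ we have
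\[
\xi:=e_0+be_0\in N\cap(\EE_0\oplus\EE_3),\qquad\zeta:=e_1+c^*e_1\in N^\perp\cap(\EE_1\oplus\EE_2).
\]
These vectors satisfy $\langle\xi,\xi\rangle=-(1-|b|^2)$ and $\langle\zeta,\zeta\rangle=1-|c|^2$. At $(x,N)$, define
\[
\kappa=\sqrt{(1-|b|^2)(1-|c|^2)},\qquad\nu(M)=\kappa^{-1}\langle M\xi,\zeta\rangle,\qquad\mu=(\beta_x^*be_0,c^*e_1).
\]
The form $\nu$ is a matrix coefficient between unit vectors of $N$ and $N^\perp$, so $|\nu(M)|\leqslant\|M\|$. Also $|\mu|\leqslant|b||c|<1$ and
\[
(1-|b||c|)^2-\kappa^2=(|b|-|c|)^2\geqslant0,
\]
which gives $\kappa\leqslant1-|\mu|$.

Differentiate $\xi$ along a curve in $\DD$ with velocity $(v,M)$. As $\xi$ stays in the moving plane, $\dot\xi\equiv M\xi$ modulo $N$. Hence $\langle\dot\xi,\zeta\rangle=\kappa\,\nu(M)$. On the other hand, $\dd=\nabla+\Phi+\Phi^*$. The connection $\nabla$ and the blocks $\gamma,\gamma^*$ preserve $\EE_0\oplus\EE_3$, so
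\[
\dot\xi\equiv ve_1+\bar v\,\beta_x^*be_0\pmod{\EE_0\oplus\EE_3}.
\]
The vector $\zeta$ is orthogonal to $\EE_0\oplus\EE_3$, and $\langle\cdot,\cdot\rangle$ is positive on $\EE_1$ and negative on $\EE_2$. Therefore $\langle\dot\xi,\zeta\rangle=v-\mu\bar v$, which proves \eqref{eq:tangent}. The last assertion follows from $(1-|\mu|)|v|\leqslant|v-\mu\bar v|\leqslant\kappa\|M\|$.
\end{proof}

\begin{proposition}\label{prop:Pi}
The projection $\DD\to\XX$ is a diffeomorphism. Its inverse is $N\mapsto(\Pi(N),N)$, where $\Pi\colon\XX\to\wt X$ is equivariant, $\Pi\circ h=\mathrm{id}$, and $|\dd\Pi(M)|_{g_0}\leqslant\|M\|$ for every tangent vector $M$.
\end{proposition}

\begin{proof}
Tangent vectors to $\DD$ satisfy $|v|\leqslant\|M\|\leqslant|M|$. So the projection is an immersion, and by equality of dimensions it is a local diffeomorphism. The pulled-back metric $|M|^2$ is at least half of the product metric $|v|^2+|M|^2$. The latter is complete on the closed submanifold $\DD$, so the pulled-back metric is complete and the projection is a covering. Since $\DD$ is connected and $\XX$ is simply connected, it is a diffeomorphism. The properties of $\Pi$ follow from the invariance of $\DD$, from $(x,h(x))\in\DD$, and from Lemma~\ref{lem:tangent}.
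\end{proof}

\subsection{The Jacobian estimate}
Because $\nu$ is complex linear, the Jacobian of $\Pi\circ f$ is bounded above in terms of the holomorphic part of $\dd f$ alone.

\begin{proposition}\label{prop:jacobian}
For every complex structure $Y$ on $S$ and every smooth $\rho$-equivariant map $f\colon\wt Y\to\XX$, we have $\En_\infty(Y,f)\geqslant\Area(g_0)$. If equality holds, then $Y=X$ in $\TT(S)$.
\end{proposition}

\begin{proof}
The map $\Pi\circ f$ commutes with the deck group. It therefore descends to a map $\varphi\colon Y\to X$ homotopic to the identity of $S$. Write the pullback of the area form of $g_0$ as $J\,\dd A_w$. Since $\varphi$ has degree one, $\int_SJ\,\dd A_w=\Area(g_0)$.

Fix $y\in\wt Y$ and apply Lemma~\ref{lem:tangent} at $(\Pi(f(y)),f(y))$. The composition of $\dd\varphi$ with $v\mapsto v-\mu\bar v$ is $\kappa\,\nu(P)\,\dd w+\kappa\,\nu(Q)\,\dd\bar w$. Taking real determinants gives
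\begin{equation}\label{eq:J}
J=\frac{\kappa^2}{1-|\mu|^2}\bigl(|\nu(P)|^2-|\nu(Q)|^2\bigr),
\qquad\text{where}\qquad
0<\frac{\kappa^2}{1-|\mu|^2}\leqslant\frac{1-|\mu|}{1+|\mu|}.
\end{equation}
Thus $J\leqslant\|P\|^2$, and integration proves the inequality.

If equality holds, then $J=\|P\|^2$ everywhere. At a point where $P\neq0$, formula \eqref{eq:J} forces $\mu=0$ and $\nu(Q)=0$, so $\dd\varphi$ is complex linear. At a point where $P=0$, it forces $\nu(Q)=0$, so $\dd\varphi=0$. Hence $\varphi$ is holomorphic of degree one. It is a biholomorphism homotopic to the identity.
\end{proof}

\subsection{Proof of Theorem \ref{thm:retraction}}
The map $\Pi$ is given by Proposition~\ref{prop:Pi}. In the chain of inequalities of part (1), the first is Lemma~\ref{lem:estimates}(iv), the second follows from $\Pi\circ h=\mathrm{id}$, and the third from $\|\cdot\|\leqslant|\cdot|$. The metric induced by $h$ is $(1+|\beta|^2+\delta)g_0$. Since $\beta$ has rank at most $r-1$, Lemma~\ref{lem:estimates} bounds it by $(r+2)g_0$, which gives the fourth. As $\Gamma$ acts properly and cocompactly on $\wt X$, the orbit maps are quasi-isometric embeddings.

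By \eqref{eq:kob},
\[
L_\rho(\eta)=\lim_{k\to\infty}\tfrac1k\,d_\infty\bigl(h(x),h(\eta^kx)\bigr)\geqslant\lim_{k\to\infty}\tfrac1k\,d_{g_0}(x,\eta^kx).
\]
If $\alpha=\gamma=0$, then $\|\dd h(v)\|=|v|_{g_0}$, so this is an equality. Part (2) now follows from Lemma~\ref{lem:estimates}(iv) and the compactness of $S$. Part (3) is Proposition~\ref{prop:jacobian} together with \eqref{eq:GB}.
\qed

\section{The least-area property}\label{sec:area}

\subsection{An integral inequality for minimal maps}
In rank at most two, the second identity in \eqref{eq:GB} becomes an inequality for all minimal maps, cyclic or not. In the complex hyperbolic plane this is a Gauss--Bonnet area bound of the kind proved by Loftin and McIntosh \cite[Proposition 3.5]{LM19}.

\begin{proposition}\label{prop:bochner}
Let $r\leqslant2$, and let $f\colon\wt Y\to\XX$ be a minimal map, equivariant under any representation of $\Gamma$. Then
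\begin{equation}\label{eq:bochner}
\int_S\bigl(2\|P\|^2-|Q|^2\bigr)\,\dd A_w\leqslant2\pi(g-1).
\end{equation}
\end{proposition}

\begin{proof}
Put $F=2\|P\|^2-|Q|^2$. We may assume $P\not\equiv0$. Let $\sigma_1\geqslant\sigma_2$ be the singular values of $P$, with $\sigma_2=0$ if $r=1$. At a point where $P\neq0$, choose unit vectors $s\in f$ and $t\in f^\perp$ with $Ps=\sigma_1t$. With respect to the decompositions $f=\C s\oplus s^\perp$ and $f^\perp=\C t\oplus t^\perp$, we have
\[
P=\begin{pmatrix}\sigma_1&0\\0&P'\end{pmatrix},\qquad Q=\begin{pmatrix}Q_0&*\\ *&Q'\end{pmatrix}.
\]
Since $r\leqslant2$, the block $P'$ has rank at most one, so $|P'|=\sigma_2$. This is the only place where the bound on $r$ is used. Conformality reads $\sigma_1Q_0+\tr(P'^*Q')=0$, and hence
\begin{equation}\label{eq:conformal}
|Q_0|\leqslant\frac{\sigma_2}{\sigma_1}\,|Q'|\leqslant|Q'|.
\end{equation}
Apply Lemma~\ref{lem:support} to $(f,f^\perp)$. It gives a lower support function $\psi$ for $\log\|P\|^2$ such that, at the chosen point,
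\begin{equation}\label{eq:supportP}
\psi_{w\bar w}=2\sigma_1^2-|Qs|^2-|Q^*t|^2=F+|Q'|^2-|Q_0|^2\geqslant F.
\end{equation}

Let $\lambda_Y|\dd w|^2$ be the conformal metric of curvature $-4$ on $Y$. It has area $\pi(g-1)$, and $(\log\lambda_Y)_{w\bar w}=2\lambda_Y$. Define $m$ by $\int_SF\,\dd A_w=m\pi(g-1)$. Since $F$ is locally Lipschitz, there is $u\in C^2(S)$ with $u_{w\bar w}=F-m\lambda_Y$. The function
\[
\Psi=\log\bigl(\|P\|^2/\lambda_Y\bigr)-u\colon S\longrightarrow[-\infty,\infty)
\]
is continuous and attains a finite maximum. At every point where it is finite, it has the lower support function $\psi-\log\lambda_Y-u$, and at that point
\begin{equation}\label{eq:Psi}
(\psi-\log\lambda_Y-u)_{w\bar w}\geqslant(m-2)\lambda_Y.
\end{equation}
At a maximum of $\Psi$ the left side is nonpositive. Hence $m\leqslant2$.
\end{proof}

Since $\En(Y,f)=T(\rho)+2\int_S|Q|^2\,\dd A_w$, inequality \eqref{eq:bochner} is equivalent to
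\begin{equation}\label{eq:energybound}
\En(Y,f)\geqslant4\En_\infty(Y,f)+T(\rho)-4\pi(g-1).
\end{equation}
By \eqref{eq:GB}, equality holds if $f$ has a cyclic splitting.

\subsection{The equality case}

\begin{proposition}\label{prop:equality}
Let $r=2$, let $\rho$ be non-maximal, and let $f$ be a $\rho$-equivariant minimal map for which \eqref{eq:bochner} is an equality. Then $f$ has a cyclic splitting.
\end{proposition}

\begin{proof}
We keep the preceding notation. Now $P\not\equiv0$ and $m=2$. By \eqref{eq:Psi} and the strong maximum principle for support functions \cite{Cal58}, the function $\Psi$ is constant. Thus $\sigma_1$ is positive and $C^2$, and
\begin{equation}\label{eq:exact}
(\log\sigma_1^2)_{w\bar w}=F.
\end{equation}
Put $\epsilon=\sigma_2/\sigma_1$. The function $\epsilon^2=|P|^2/\sigma_1^2-1$ is $C^2$ on $S$. Let $U$ be the open set where $\epsilon<1$. If $U$ were empty, then $|P|^2=2\|P\|^2$ and $T(\rho)=2\pi(g-1)$, so $\rho$ would be maximal. Hence $U\neq\varnothing$.

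We first construct the splitting over $U$. There the lines $\EE_0=\C s$ and $\EE_1=\C t$ are well defined, smooth and equivariant, and we may take $s,t$ to be smooth local unit sections. Let $s_+$ and $s_-$ be the components of $\nabla_ws$ and $\nabla_{\bar w}s$ orthogonal to $s$, and define $t_\pm$ in the same way. Differentiate $Ps=\sigma_1t$ in $\bar w$ and $P^*t=\sigma_1s$ in $w$. Since $P$ is holomorphic, we get $P's_-=\sigma_1t_-$ and $P'^*t_+=\sigma_1s_+$. Therefore
\begin{equation}\label{eq:second}
|t_-|\leqslant\epsilon|s_-|,\qquad|s_+|\leqslant\epsilon|t_+|.
\end{equation}
As $P$ is block diagonal, its restriction $\EE_0\to\EE_1$ is holomorphic for the projected connections. By the Gauss equation, the coefficients of $\dd w\wedge\dd\bar w$ in their curvatures are
\[
(Rs,s)+|s_-|^2-|s_+|^2\qquad\text{and}\qquad(Rt,t)+|t_-|^2-|t_+|^2.
\]
Their difference is $(\log\sigma_1^2)_{w\bar w}$. The term $(Rs,s)-(Rt,t)$ was computed in \eqref{eq:supportP}. Using \eqref{eq:conformal} and \eqref{eq:second}, we find
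\begin{align*}
(\log\sigma_1^2)_{w\bar w}&=F+\bigl(|Q'|^2-|Q_0|^2\bigr)+\bigl(|s_-|^2-|t_-|^2\bigr)+\bigl(|t_+|^2-|s_+|^2\bigr)\\
&\geqslant F+(1-\epsilon^2)\bigl(|Q'|^2+|s_-|^2+|t_+|^2\bigr).
\end{align*}
Comparison with \eqref{eq:exact} shows that $Q'$, $s_-$ and $t_+$ vanish over $U$, and hence so do $Q_0$, $t_-$ and $s_+$. Thus $\EE_0$, $\EE_1$, $\EE_2=s^\perp\subset f$ and $\EE_3=t^\perp\subset f^\perp$ are parallel and satisfy $\phi(\EE_j)\subset\EE_{j+1}$. They form a cyclic splitting over $U$, with $\|\beta\|=\epsilon$.

It remains to show that $U=S$. Otherwise we can choose a small closed coordinate disc on which $\epsilon>0$, whose interior lies in $U$, and whose boundary contains a point $y\notin U$. The computation giving \eqref{eq:beta} is local. So in the interior of the disc the positive $C^2$ function $\chi=-\log\epsilon^2$ satisfies
\[
\chi_{w\bar w}\leqslant2\sigma_1^2(1-e^{-\chi})\leqslant2\sigma_1^2\chi.
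\]
Since $\chi(y)=0$, Hopf's boundary point lemma gives $\dd\chi(y)\neq0$. But $\chi$ is $C^2$ and nonnegative on a full neighborhood of $y$, a contradiction.
\end{proof}

\subsection{Proof of Theorem \ref{thm:area}}
Suppose first that $\beta=0$. Then $|P|=\|P\|$ for the map $h$. For any pair $(Y,f)$, Proposition~\ref{prop:jacobian} gives
\[
\En(Y,f)\geqslant2\En_\infty(Y,f)-T(\rho)\geqslant2\Area(g_0)-T(\rho)=\En(X,h),
\]
and equality implies $Y=X$. This proves (1) in this case.

Now let $r\leqslant2$. We check that $\En_\rho$ attains its minimum. It is continuous, because a $K$-quasiconformal change of complex structure changes energies by a factor at most $K$. The map $\Pi$ is $1$-Lipschitz from $d_\XX$ to the metric $\frac14g_X$. Hence $4\En_\rho(Y)$ is at least the energy of the harmonic map $Y\to(X,g_X)$ homotopic to the identity. That energy is a proper function of $Y\in\TT(S)$ \cite{SY79,Tro92}, so $\En_\rho$ is proper.

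Let $Y$ be any minimum of $\En_\rho$, and let $f$ be a harmonic map on $Y$. Then $f$ is minimal, so \eqref{eq:energybound} holds for $(Y,f)$. It is an equality for $(X,h)$. Subtracting and using Proposition~\ref{prop:jacobian}, we obtain
\[
0\geqslant\En(Y,f)-\En(X,h)\geqslant4\bigl(\En_\infty(Y,f)-\Area(g_0)\bigr)\geqslant0.
\]
The equality case of that proposition gives $Y=X$. This proves (1).

The inequality in (2) follows from (1) and \eqref{eq:areainf}. If $(Y,f)$ is minimal and $\Area(f)=\Area(h)$, then $\En_\rho(Y)=\En_\rho(X)$, so $Y=X$ in $\TT(S)$. After a reparametrization, $f$ and $h$ are harmonic for the same complex structure, and they differ by an element of the centralizer.

Finally let $r=1$, so that $\|P\|=|P|$ for every map. For a minimal map $(Y,f)$, inequality \eqref{eq:bochner} becomes $\En_\infty(Y,f)+T(\rho)\leqslant2\pi(g-1)$, with equality for $(X,h)$. Hence $\En_\infty(Y,f)\leqslant\Area(g_0)$. Proposition~\ref{prop:jacobian} gives $Y=X$, and (3) follows as before.
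\qed

\subsection{Proof of Theorem \ref{thm:char}}
Let $(Y,f)$ realize the minimum of $\En_\rho$. Then $f$ is minimal and $\En(Y,f)=\Area(\rho)$. The inequality follows from \eqref{eq:energybound} and $\En_\infty(Y,f)\geqslant\Area_\infty(\rho)$. If it is an equality, then so is \eqref{eq:bochner}, and $[\rho]\in\RR$ by Proposition~\ref{prop:equality}.

Conversely, let $[\rho]=\NAH(X,\EE,\Phi)$. By Theorems~\ref{thm:area} and~\ref{thm:retraction}, the pair $(X,h)$ realizes both $\Area(\rho)$ and $\Area_\infty(\rho)$. For this pair \eqref{eq:energybound} is an equality.
\qed

\section{The moduli space and the character variety}\label{sec:moduli}

\subsection{Global rigidity}
We first compare two cyclic splittings of one harmonic map.

\begin{lemma}\label{lem:grading}
If an equivariant harmonic map $h$ has two distinct cyclic splittings $(\EE_j)$ and $(\EE_j')$, then both define exceptional bundles.
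\end{lemma}

\begin{proof}
A cyclic splitting is determined by $\EE_0$, since $\EE_1=\phi(\EE_0)$ and the other summands are orthogonal complements. So the parallel lines $\EE_0$ and $\EE_0'$ are distinct at every point, and $\UU=\EE_0+\EE_0'$ is a parallel subbundle of rank two.

By Lemma~\ref{lem:estimates}(ii), both lines lie in the eigenspace of $P^*P$ for its largest eigenvalue, which is positive. Hence $P$ maps $\UU$ isomorphically onto the parallel subbundle $\UU'=\EE_1+\EE_1'$, and $P^*\UU'=\UU$. In particular $\EE_1\neq\EE_1'$.

The distinct hyperplanes $\EE_2$ and $\EE_2'$ span $h$, and $Q$ maps them into $\EE_1$ and $\EE_1'$. So the image of $Q$ lies in $\UU'$. Likewise $\EE_3+\EE_3'=h^\perp$, and the image of $Q^*$ lies in $\UU$. Consequently
\[
\UU\oplus\UU'=\EE_0\oplus\EE_1\oplus(\UU\cap\EE_2)\oplus(\UU'\cap\EE_3)
\]
is equivariant, parallel, and invariant under $\phi$ and $\phi^*$. Its orthogonal complement is graded and has the same properties. Thus $\UU\oplus\UU'$ is a graded Higgs direct summand of ranks $(1,1,1,1)$. On it $\beta$ is an isomorphism, because $P\colon\UU\to\UU'$ is one. The same argument applies to $(\EE_j')$.
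\end{proof}

\begin{proposition}\label{prop:injective}
Suppose that two points of $\MM$ have the same image in $\mathfrak X$. Then they have representatives with the same $X$, $\rho$ and $h$. They are equal unless both are exceptional.
\end{proposition}

\begin{proof}
After a conjugation, we can write the two points as $(X,\rho,h,(\EE_j))$ and $(X',\rho,h',(\EE_j'))$. Let $g_0$ and $g_0'$ be their metrics. Apply Proposition~\ref{prop:jacobian} for the first point to the map $h'$, and use \eqref{eq:GB} for the second point. This gives
\[
\Area(g_0)\leqslant\En_\infty(X',h')=\Area(g_0').
\]
Exchanging the two points gives the opposite inequality. Hence equality holds, and $X'=X$ in $\TT(S)$. Acting by $\mathrm{Diff}_0(S)$, which does not change $\rho$, we make the two complex structures equal. Acting by the centralizer of $\rho$, we then make $h'=h$. The last assertion is Lemma~\ref{lem:grading}.
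\end{proof}

\subsection{Properness}

\begin{proposition}\label{prop:proper}
A sequence in $\MM$ whose image converges in $\mathfrak X$ has a convergent subsequence.
\end{proposition}

\begin{proof}
Write the sequence as $(X_k,\rho_k,h_k,(\EE_{j,k}))$. We pass to subsequences freely. The quotient map $\Hom^{\mathrm{red}}(\Gamma,G)\to\mathfrak X$ is open, so after conjugation we may assume that $\rho_k$ converges.

By Theorem~\ref{thm:retraction}(2), the lengths $\ell_{X_k}(\eta)\leqslant2L_{\rho_k}(\eta)$ are bounded for each $\eta\in\Gamma$. The total length of a finite filling family of curves is a proper function on $\TT(S)$ \cite{Ker83}. So, after acting by $\mathrm{Diff}_0(S)$, the complex structures $X_k$ and their hyperbolic metrics converge smoothly to some $X$ and $g_X$.

Next we bound the energies. Fix a positive definite Hermitian form $H$ on $\C^{p,q}$. Fix also a smooth compactly supported function $\theta\geqslant0$ on $\wt S$ which is positive on a fundamental domain. Put
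\[
H_k(x)=\sum_{\eta\in\Gamma}\theta(\eta^{-1}x)\,\rho_k(\eta)\cdot H,
\]
and let $f_k(x)\in\XX$ be the sum of the negative eigenspaces of $\langle\cdot,\cdot\rangle$ relative to $H_k(x)$. The maps $f_k$ are $\rho_k$-equivariant and converge smoothly on compact sets. Hence $\En(X_k,h_k)\leqslant\En(X_k,f_k)$ is bounded.

Since $\XX$ has nonpositive curvature, the gradient estimate of Eells and Sampson \cite{ES64} now bounds $\dd h_k$ uniformly. Fix $x_0\in\wt S$ and act by elements of $G$ so that $h_k(x_0)$ is independent of $k$. The new representations $\rho_k$ are bounded on each generator, so they converge along a subsequence. By the Arzel\`a--Ascoli theorem and elliptic regularity, $h_k$ converges smoothly on compact sets to an equivariant harmonic map $h$ on $\wt X$. The connections $\nabla$ and the Higgs fields converge with it.

The orthogonal splittings at $x_0$ range over a compact set, so we may assume that they converge. Since the $\EE_{j,k}$ are parallel, they then converge smoothly on compact sets. The limit splitting is equivariant, orthogonal and parallel, and satisfies $\phi(\EE_j)\subset\EE_{j+1}$. Finally, the inequality of Lemma~\ref{lem:estimates}(iv) passes to the limit and gives $g_0\geqslant\frac14g_X$. So $\phi|_{\EE_0}$ is nowhere zero, and the limit is a point of $\MM$.
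\end{proof}

\subsection{Proof of Theorem \ref{thm:all}}
The spaces $\MM$ and $\mathfrak X$ are second countable and $\mathfrak X$ is Hausdorff, so part (1) follows from Proposition~\ref{prop:proper}. Part (2) is Proposition~\ref{prop:injective}. By (1), the map $\MM\to\RR$ is a quotient map, and by (2) the projection $\MM\to\TT(S)$ factors through it. The induced map $\RR\to\TT(S)$ is therefore continuous, and it is equivariant by construction. The mapping class group acts properly discontinuously on $\TT(S)$, hence on $\RR$.
\qed

\subsection{Proof of Theorem \ref{thm:main}}
We first check that exceptional bundles are maximal. In type $\mathrm I$, the summand of ranks $(1,1,1,1)$ has degrees $(d_1+2g-2,\,d_1,\,d_3+2g-2,\,d_3)$. By polystability its slope is the slope $\mu(\EE)$ of $\EE$. Therefore
\[
\Tol=2(d_1+d_3)-4\mu(\EE)=-4(g-1).
\]
Type $\mathrm{II}$ follows by passing to the dual bundle.

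By Theorem~\ref{thm:all}, the map $\NAH$ is thus injective on the union of the sets $\MM^\star_{[d_j],\tau}$ with $\tau$ fixed. It is continuous and closed, and each of these sets is closed in $\MM$. This proves (1).

Stable points of $\MM^\star_{[d_j],\tau}$ have irreducible holonomy by \cite{LZ26b}. The other points are nontrivial direct sums and have reducible holonomy. So $\NAH$ maps the stable part homeomorphically onto $\RR_{[d_j],\tau}\cap\mathfrak X^{\mathrm{irr}}$, which is closed in $\mathfrak X^{\mathrm{irr}}$.

This set consists of smooth points of $\mathfrak X$. Indeed, let $z\in G$ centralize such a representation $\rho$. Then $zh=h$ by uniqueness of the harmonic map, and $z\EE_0=\EE_0$ by Lemma~\ref{lem:grading}. By continuity, a lift of $z$ has the same eigenvalue on all the lines $(\EE_0)_x$. These lines span a $\rho$-invariant subspace, which must be $\C^{p,q}$. So $z$ is trivial, and $\mathfrak X$ is a manifold near $[\rho]$ \cite{Gol84}.

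By \cite[Theorem 1.6]{LZ26b}, the map $\NAH$ is an immersion on the stable part. Being a homeomorphism onto a closed subset of $\mathfrak X^{\mathrm{irr}}$, it is a proper smooth embedding. If $\sum_jd_j$ is prime to $n+3$, every polystable bundle is stable, so the image is all of $\RR_{[d_j],\tau}$. This proves (2).

Part (3) is Theorem~\ref{thm:area}(1). Finally, $\iota_t$ is one of the maps in (2). By (1), the closure of its image lies in $\RR_{[d_j],\tau}$, which consists of quasi-isometric embeddings by Theorem~\ref{thm:retraction}.
\qed

\begin{thebibliography}{CTW25}

\bibitem[Ahl38]{Ahl38} L.~V. Ahlfors, \emph{An extension of Schwarz's lemma}, Trans. Amer. Math. Soc. \textbf{43} (1938), 359--364.

\bibitem[BDL26]{BDL26} S.~Bronstein, C.~Davalo and Q.~Li, \emph{Anosov representations from cyclic Higgs bundles}, arXiv:2611.14302.

\bibitem[Cal58]{Cal58} E.~Calabi, \emph{An extension of E.~Hopf's maximum principle with an application to Riemannian geometry}, Duke Math. J. \textbf{25} (1958), 45--56.

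\bibitem[Cor88]{Cor88} K.~Corlette, \emph{Flat $G$-bundles with canonical metrics}, J. Differential Geom. \textbf{28} (1988), 361--382.

\bibitem[CTT19]{CTT19} B.~Collier, N.~Tholozan and J.~Toulisse, \emph{The geometry of maximal representations of surface groups into $\mathrm{SO}_0(2,n)$}, Duke Math. J. \textbf{168} (2019), 2873--2949.

\bibitem[CTW25]{CTW25} B.~Collier, J.~Toulisse and R.~Wentworth, \emph{Higgs bundles, isomonodromic leaves and minimal surfaces}, arXiv:2512.07152.

\bibitem[Dav25]{Dav25} C.~Davalo, \emph{Nearly geodesic immersions and domains of discontinuity}, Geom. Topol. \textbf{29} (2025).

\bibitem[Don87]{Don87} S.~K. Donaldson, \emph{Twisted harmonic maps and the self-duality equations}, Proc. London Math. Soc. \textbf{55} (1987), 127--131.

\bibitem[ES64]{ES64} J.~Eells and J.~H. Sampson, \emph{Harmonic mappings of Riemannian manifolds}, Amer. J. Math. \textbf{86} (1964), 109--160.

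\bibitem[Gol84]{Gol84} W.~M. Goldman, \emph{The symplectic nature of fundamental groups of surfaces}, Adv. Math. \textbf{54} (1984), 200--225.

\bibitem[HW15]{HW15} Z.~Huang and B.~Wang, \emph{Counting minimal surfaces in quasi-Fuchsian three-manifolds}, Trans. Amer. Math. Soc. \textbf{367} (2015), 6063--6083.

\bibitem[Ker83]{Ker83} S.~P. Kerckhoff, \emph{The Nielsen realization problem}, Ann. of Math. \textbf{117} (1983), 235--265.

\bibitem[Lab08]{Lab08} F.~Labourie, \emph{Cross ratios, Anosov representations and the energy functional on Teichm\"uller space}, Ann. Sci. \'Ec. Norm. Sup\'er. \textbf{41} (2008).

\bibitem[Lab17]{Lab17} F.~Labourie, \emph{Cyclic surfaces and Hitchin components in rank $2$}, Ann. of Math. \textbf{185} (2017), 1--58.

\bibitem[LM19]{LM19} J.~Loftin and I.~McIntosh, \emph{Equivariant minimal surfaces in $\mathbb{CH}^2$ and their Higgs bundles}, Asian J. Math. \textbf{23} (2019), 71--106; arXiv:1510.00553.

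\bibitem[LZ26a]{LZ26a} Q.~Li and J.~Zhang, \emph{Infinitesimal rigidity of cyclic surfaces and alternating surfaces}, arXiv:2605.10554.

\bibitem[LZ26b]{LZ26b} Q.~Li and J.~Zhang, \emph{Non-maximal quasi-isometric $\mathrm{PU}_{2,n+1}$-representations via alternating surfaces in complex pseudo-hyperbolic spaces}, arXiv:2609.24672.

\bibitem[SS22]{SS22} N.~Sagman and P.~Smillie, \emph{Unstable minimal surfaces in symmetric spaces of non-compact type}, arXiv:2208.04885.

\bibitem[SY79]{SY79} R.~Schoen and S.-T. Yau, \emph{Existence of incompressible minimal surfaces and the topology of three dimensional manifolds with non-negative scalar curvature}, Ann. of Math. \textbf{110} (1979), 127--142.

\bibitem[Tro92]{Tro92} A.~J. Tromba, \emph{Teichm\"uller theory in Riemannian geometry}, Lectures in Mathematics ETH Z\"urich, Birkh\"auser, 1992.

\end{thebibliography}
\end{document}
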